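\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\ga}{\gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\title{Mean Mode Amplitudes in Underwater Acoustic Waveguides\\ with Rough Boundaries: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Pekeris waveguide with a rough surface and a rough bottom, the mean amplitude of each propagating mode decays exponentially with range. Gomez derived this law from a diffusion limit in a Hilbert space. We prove it directly for the first moment, using one integration by parts and one averaging lemma. The proof needs weaker mixing and no nondegeneracy condition, and it gives a short formula for the decay rates. From this formula we recover the first three high-frequency regimes of his theorem, with explicit constants, and the upper bound in the fourth. The lower bound of order $k^{5/2}$ stated there for the highest modes is false: the largest rate has order $k^2$.
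\end{abstract}

\section*{Introduction}

Sound travels far in shallow water because it is trapped between the sea surface and a faster seabed. Neither boundary is flat, and repeated reflections gradually randomize the field. Sonar and communication methods that rely on the phase of a mode can therefore be used only up to the range at which its mean amplitude dies out.

This attenuation has long been computed by perturbation methods, in acoustics \cite{kuperman} and in optics \cite{marcuse}. The mathematical theory is based on diffusion approximation. It covers interior fluctuations \cite{kohler,book,gomez11}, rough reflecting walls \cite{alonso}, and rough penetrable interfaces \cite{borcea,garnier}. The Pekeris waveguide with two rough boundaries was treated by Gomez \cite{gomez}, who flattens the surface by a conformal map. This map makes the coupling at each range depend on the whole surface, so that mixing cannot be used directly. In \cite{gomez} the dependence is truncated, tightness is proved with perturbed test functions, and the limit is identified through a martingale problem in a Hilbert space. The main result, \cite[Theorem 1.1]{gomez}, is then read from the generator.

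That result concerns only the modulus of a first moment, and we show that it can be reached without a limit process. There are three simplifications. First, the nonlocal coupling is a local one plus an exact derivative, which an integration by parts removes. Second, the quadratic terms in the coefficients only shift phases, so their means need not be computed. Third, an identity for the modes shows that the surface and the bottom couple the propagating modes with exactly the same strength. A single dominated convergence argument then gives the first three high-frequency regimes for both boundaries. One inequality in \cite[Theorem 1.1]{gomez} turns out to be false; we disprove it and give the correct order.

The tools have well-known origins. Direct weak-coupling limits for the mean of a linear evolution go back at least to \cite{pv,davies}, and our averaging lemma is of Khasminskii's type \cite{khas}. Writing a linear filter as a local term plus a derivative is a continuous version of the Beveridge--Nelson decomposition, as used in \cite{ps}. The identity for the modes is of Rellich type, and it reflects the independence from the choice of coordinates shown for bounded waveguides in \cite{alonso}. Mode sums are compared with integrals in \cite{alonso,gomez}. We take the model from \cite{gomez}, but use none of the results of that paper.

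Section \ref{model} describes the model, states the theorem, and compares it with \cite{gomez}. Section \ref{coupling} expands the coupling operator. Section \ref{mean} obtains the decay law, and Section \ref{hf} the behavior of the rates. The Appendix recalls the modes and contains the proofs of the intermediate results.

\section{Waveguide Model and Main Result}\label{model}

Let $z$ be the range and $x$ the depth. The water occupies $V_s^\e(z)<x<d+V_b^\e(z)$ and has index of refraction $n_1>1$. The half-space below has index $1$ and wavenumber $k$. The boundaries are rough in the section $\cS=(0,L/\e)$:
\[
V_s^\e=\se\,\one_\cS V_s,\qquad V_b^\e=\se\,\one_\cS V_b .
\]

\begin{assumption}\label{hyp}
$V_s$ and $V_b$ are independent, real, centered, stationary processes on $\R$. Their paths are $\mathcal C^2$ and are bounded, with their first two derivatives, by a deterministic constant. The pair $(V_s,V_b)$ is $\varphi$-mixing with $\varphi\in L^1(0,\infty)$.
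\end{assumption}

We take $\varphi$ nonincreasing and use mixing only through the following inequality \cite[Section 20]{bill}. If the real variables $X$ and $Y$ depend on the paths before $t$ and after $t+w$ respectively, then
\begin{equation}\label{mix}
|\E[XY]-\E X\,\E Y|\le 2\varphi(w)\|X\|_\infty\|Y\|_\infty .
\end{equation}
In particular, the autocovariances $R_s,R_b$ are integrable. The spectral densities $I_\sigma(q)=\int R_\sigma(w)e^{iqw}dw$, $\sigma\in\{s,b\}$, are continuous, even and nonnegative. We set
\[
I=I_s+I_b,\qquad \theta=\sqrt{1-1/n_1^2},\qquad K=n_1k,\qquad \mu=K\theta .
\]

Let $n=n_1$ on $(0,d)$ and $n=1$ on $(d,\infty)$. The flat waveguide has $N$ propagating modes $\phi_j$, with wavenumbers $K>\beta_1>\dots>\beta_N>k$. It also has radiating modes $\phi_\ga$, $0<\ga<k^2$, with wavenumbers $\beta_\ga=\sqrt\ga$, and evanescent modes $\phi_\ga$, $\ga<0$. Each mode has the form $\phi_r(v)=A_r\sin(\kappa_rv)$ on $[0,d]$; see Section \ref{spectral}. We write $dr$ for counting measure on the propagating modes together with Lebesgue measure on the others.

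We now write down the equation studied in \cite{gomez}. Following \cite[Assumption 1]{gomez}, the surface is flattened by the second-order conformal map $z+ix=u+iv+F(u+iv)$, $v>0$, where
\begin{equation}\label{F}
F=\se F_1+\e F_2,\qquad F_1=\mathcal C[\one_\cS V_s],\qquad F_2=\mathcal C[g],\qquad g=-\one_\cS V_s'\,\cU[\one_\cS V_s],
\end{equation}
\[
\mathcal C[f](u+iv)=\frac1\pi\int\frac{f(t)\,dt}{t-u-iv},\qquad
\cU[f](u)=\frac1\pi\,\text{p.v.}\!\int\frac{f(t)\,dt}{u-t}.
\]
The sign of $\mathcal C$ is fixed by the prescribed boundary value $x(u,0)=V_s^\e-\cU[V_s^\e](V_s^\e)'$, with the derivative taken pointwise. The Jacobian is $J=|1+F'|^2$. The new index $n_\e(u,v)$ equals $n_1$ for $v<d^\e(u)$ and $1$ otherwise, where
\[
d^\e(u)=\sup\big\{v>0:\ x(u,v)<d+V_b^\e(z(u,v))\big\}.
\]

Following \cite[Assumptions 2 and 3]{gomez}, we restrict $\ga$ to $(-1/\xi,-\xi)\cup(\xi,k^2)$, for a small $\xi>0$, and drop the coupling within the continuous spectrum. Thus let $\rho_{rp}(v)=\phi_r(v)\phi_p(v)$ if $r$ or $p$ is propagating, and $\rho_{rp}=0$ otherwise. The coupling coefficients form the real symmetric kernel
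\begin{equation}\label{C}
C^\e(u)=\one_\cS(u)\int_0^\infty\big(Jn_\e^2-n^2\big)\rho(v)\,dv .
\end{equation}

The forward amplitudes belong to $\mathcal H=\mathbb C^N\times L^2(\xi,k^2)$. On this space let $B$ be multiplication by $\beta_r$. For a kernel $C$ and an operator function $Z$, put
\[
W[C]_{rp}=\frac{k^2C_{rp}}{2\sqrt{\beta_r\beta_p}},\qquad \wt Z(u)=e^{-iBu}Z(u)e^{iBu}.
\]
The evanescent modes act through an operator $G^\e$ whose only nonzero entries are, for $1\le j,l\le N$,
\begin{equation}\label{G}
G^\e_{jl}(u)=\frac{k^4}{4\sqrt{\beta_j\beta_l}}\int_{-1/\xi}^{-\xi}\int_\R C^\e_{j\ga}(u)\,C^\e_{\ga l}(u+w)\,e^{-\sqrt{|\ga|}\,|w|+i\beta_lw}\,\frac{dw\,d\ga}{\sqrt{|\ga|}} .
\end{equation}
The forward coupled mode equation is
\begin{equation}\label{eq}
a'(u)=i\wt H^\e(u)a(u),\qquad H^\e=W[C^\e]+G^\e,\qquad a(0)=a_0 .
\end{equation}
Here $a_0\in\mathcal H$ is deterministic, and its propagating components $a_{0,j}$ do not depend on $\xi$. The vector $a(L/\e)$ is the amplitude $\widehat a^{\e,\xi}(\omega,L)$ defined at the beginning of \cite[Section 4]{gomez}. As in that paper, the theorem concerns \eqref{eq}. The radiation condition and the forward scattering approximation serve to motivate this equation and play no further role.

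To state the result, let
\begin{align}
\Gamma_j&=\sum_{l=1}^N\frac{A_l^2\kappa_l^2}{\beta_l}\,I(\beta_j-\beta_l),\label{Gamma}\\
\Lambda_j&=\int_0^{k^2}\frac{A_\ga^2}{\sqrt\ga}\Big[\kappa_\ga^2I_s(\beta_j-\sqrt\ga)+\mu^2\sin^2(\kappa_\ga d)\,I_b(\beta_j-\sqrt\ga)\Big]d\ga,\label{Lambda}
\end{align}
and
\[
h(\tau)=\frac{\pi\theta\tau}{d\sqrt{1-\theta^2\tau^2}},\qquad
\Sigma(\tau)=h(\tau)\sum_{m\in\mathbb Z}I\big(mh(\tau)\big)\quad(0<\tau\le1),\qquad \Sigma(0)=\int_\R I .
\]
We write $X\lesssim Y$ for an inequality up to a constant factor, and $X\asymp Y$ if also $Y\lesssim X$. The notation $X\sim Y$ means $X/Y\to1$.

\begin{thm}\label{main}
Under Assumption \ref{hyp}, for every $j\in\{1,\dots,N\}$,
\begin{equation}\label{law}
\lim_{\xi\to0}\lim_{\e\to0}\big|\E[a_j(L/\e)]\big|=e^{-C_jL}|a_{0,j}|,\qquad
C_j=\frac{A_j^2\kappa_j^2}{8\beta_j}\,(\Gamma_j+\Lambda_j).
\end{equation}
Suppose in addition that
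\begin{equation}\label{decay}
I(0)>0\quad\text{and}\quad I(q)\lesssim(1+|q|)^{-\alpha}\quad\text{for some }\alpha>3/2 .
\end{equation}
Fix $\nu\in(0,1)$ and let $k\to\infty$. Then $\max_jC_j\asymp k^2$, and the following hold.
\begin{enumerate}
\item If $j^2/N\to0$,
\[
C_j\sim\frac{n_1^{3/2}\theta^2}{\sqrt2\,\pi d}\;k^{3/2}\frac{j^2}{N^2}\int_0^\infty\sqrt v\,I(v)\,dv .
\]
\item If $j^2/N$ stays bounded,
\[
C_j\sim\frac{n_1^{3/2}\theta^2}{\sqrt2\,\pi d}\;k^{3/2}\frac{j^2}{N^2}\int_0^\infty\sqrt v\,I\Big(v-\frac{\pi\theta j^2}{2Nd}\Big)dv .
\]
\item If $j^2/N\to\infty$ and $j\le\nu N$,
\[
C_j\sim\frac{n_1^2\theta^3}{2\pi d}\;k^2\frac{j^3}{N^3}\,\frac{\Sigma(j/N)}{\sqrt{1-\theta^2j^2/N^2}}
\ \asymp\ k^2\frac{j^3}{N^3}\int_0^\infty I(v)\,dv .
\]
\item If $\nu N\le j<N$, then $C_j\asymp k^2$. For the last mode, $C_N\lesssim k^2\min\big(1,\sqrt{\beta_N^2-k^2}\,\big)$.
\end{enumerate}
\end{thm}

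The condition $\varphi^{1/2}\in L^1$ and the nondegeneracy condition on the $\beta_j$, both assumed in \cite{gomez}, are not needed. Points 1--4 use only the formula for $C_j$ and \eqref{decay}. The spectra of \cite{gomez} satisfy \eqref{decay} whenever the integral in point 1 is finite, and the examples given there have $\alpha=4$. The conclusions differ from \cite[Theorem 1.1]{gomez} in three places.

\begin{itemize}
\item The first three equivalents are printed there with a minus sign. This is a misprint, since $C_j>0$.
\item In the third regime, the factor in front of $k^2(j/N)^3\int_0^\infty I$ tends to a constant when $j=o(N)$. In general it is a function of $j/N$, bounded above and below.
\item For the highest modes it is stated that $k^{5/2}\lesssim C_j\lesssim k^{5/2}$. The upper bound follows from Theorem \ref{main}, but \emph{the lower bound is false}. The error is in the last step of the proof of \cite[Lemma 5.9]{gomez}. There the decreasing function $I_b$ is replaced, in a lower bound, by its value at the edge of the continuous spectrum.
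\end{itemize}

Formula \eqref{law} also differs from the coefficients printed in \cite[Section 4]{gomez}, which do not enter the statement of the main theorem there. For instance, the bottom terms there are four times ours; our normalization agrees with \cite{garnier}. The bound $O(k^2)$ therefore applies to those printed terms as well.

\section{Conformal Transformation and Mode Coupling}\label{coupling}

In this section and the next, $k$ and $\xi$ are fixed and $\e$ is small. Implicit constants are deterministic and independent of $\e$ and of the range. For kernels and operators, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $\|Z\|_2=(\E\|Z\|^2)^{1/2}$. We call a process $Z$ \emph{stationary} if $Z(u)$ is a fixed measurable function of the shifted paths $(V_s,V_b)(u+\cdot)$ and $\|Z(0)\|_2<\infty$.

Let $P_v(w)=v/(\pi(w^2+v^2))$ be the Poisson kernel, and define
\begin{equation}\label{K}
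\cK(w)=2\int_0^\infty\partial_vP_v(w)\,n^2(v)\rho(v)\,dv-(n_1^2-1)P_d(w)\rho(d).
\end{equation}
The operators $Q(w)=W[\cK(w)]$ and $M_b=(n_1^2-1)W[\rho(d)]$ are self-adjoint. They give the leading part of the coupling,
\[
H_1(u)=\int_\R Q(t-u)V_s(t)\,dt+M_bV_b(u).
\]

\begin{prop}\label{expansion}
We have $\|Q(w)\|\lesssim(1+w^2)^{-1}$, $\|H^\e\|\lesssim\se$ and $\|G^\e\|\lesssim\e$. Moreover,
\[
H^\e=\se H_1+\e H_2+E^\e,\qquad \int_\cS\|E^\e(u)\|_2\,du\lesssim\e^{1/4},
\]
where $H_2$ is stationary and independent of $\e$, and $\E[H_{2,jj}]$ is real for $1\le j\le N$.
\end{prop}

This is a Taylor expansion, proved in Section \ref{pexpansion}. Nothing more about $H_2$ will be used. The kernel $Q$ will enter the decay rate only through the self-adjoint operator
\begin{equation}\label{Ms}
M_s=\int_\R e^{iBw}Q(w)e^{-iBw}dw ,
\end{equation}
which is evaluated in Section \ref{pidentity}.

\begin{prop}\label{identity}
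For $1\le j\le N$ and every propagating or radiating mode $r$,
\[
M_{s,jr}=-\frac{\phi_j'(0)\phi_r'(0)}{2\sqrt{\beta_j\beta_r}},\qquad
M_{b,jr}=\frac{\mu^2\phi_j(d)\phi_r(d)}{2\sqrt{\beta_j\beta_r}},\qquad
\mu|\phi_j(d)|=\phi_j'(0)=A_j\kappa_j .
\]
\end{prop}

In particular $|M_{s,jl}|=|M_{b,jl}|$ for propagating modes. This is why only the sum $I_s+I_b$ appears in $\Gamma_j$.

\section{Mean Mode Amplitudes}\label{mean}

For a stationary operator process $Z$, let $\langle Z\rangle$ be the diagonal operator with entries $\E[Z_{jj}(0)]$ on the propagating modes and $0$ on the radiating ones. The next lemma averages the randomness and the fast phases at once. It requires no adaptedness.

\begin{lem}\label{avg}
Let $Z$ be stationary. Let $P^\e(u)$ be random operators and $y^\e(u)$ random vectors that, on $\cS$, are $O(1)$ and Lipschitz with constant $O(\se)$, using the operator norm for $P^\e$. Then
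\[
\lim_{\e\to0}\ \sup_{0\le t\le L/\e}\E\Big\|\e\int_0^tP^\e(u)\big(\wt Z(u)-\langle Z\rangle\big)y^\e(u)\,du\Big\|=0 .
\]
\end{lem}

We use it twice. The first use replaces \eqref{eq} by a norm-preserving equation with the local coefficient
\[
H_0(u)=M_sV_s(u)+M_bV_b(u).
\]

\begin{prop}\label{local}
There is a deterministic diagonal operator $D$, independent of $\e$, purely imaginary on the propagating modes and zero on the radiating ones, such that the solution of
\begin{equation}\label{eqb}
b'=\big(i\se\,\wt H_0+\e D\big)b,\qquad b(0)=a_0,
\end{equation}
satisfies $\E\|a(L/\e)-b(L/\e)\|\to0$ as $\e\to0$.
\end{prop}

The vector $b(u)$ depends only on the boundaries over $[0,u]$. Inequality \eqref{mix} and a second use of the lemma then close the equation for its mean.

\begin{prop}\label{meanb}
For $1\le j\le N$, we have $\E[b_j(L/\e)]\to e^{(D_{jj}-\lambda_j)L}a_{0,j}$ as $\e\to0$, where
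\[
\lambda_j=\sum_{\sigma\in\{s,b\}}\int M_{\sigma,jr}^2\int_0^\infty R_\sigma(w)e^{i(\beta_r-\beta_j)w}\,dw\,dr
\]
and $r$ runs over the propagating modes and $(\xi,k^2)$.
\end{prop}

These three statements are proved in Sections \ref{pavg}--\ref{pmeanb}. Since $\re D_{jj}=0$, they give
\[
\lim_{\e\to0}\big|\E[a_j(L/\e)]\big|=e^{-L\re\lambda_j}|a_{0,j}|,\qquad
\re\lambda_j=\frac12\sum_\sigma\int M_{\sigma,jr}^2\,I_\sigma(\beta_j-\beta_r)\,dr .
\]
By Proposition \ref{identity} and monotone convergence, $\re\lambda_j\to C_j$ as $\xi\to0$. The limit is finite by \eqref{mass} below. This proves \eqref{law}.

\section{Decay Rates for a Large Number of Propagating Modes}\label{hf}

We now assume \eqref{decay} and let $k\to\infty$, with implicit constants independent of $k$ and $j$. The next two propositions are proved in Sections \ref{pGamma} and \ref{pLambda}.

\begin{prop}\label{propGamma}
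We have $\Gamma_j\lesssim k$ for all $j$, and $\Gamma_j\asymp k$ for $\nu N\le j<N$. Moreover:
\begin{enumerate}
\item if $\pi\theta j^2/(2Nd)\to v_*<\infty$, then $\Gamma_j\sim\frac2\pi\sqrt{2K}\int_0^\infty\sqrt v\,I(v-v_*)\,dv$;
\item if $j^2/N\to\infty$ and $j/N\to\tau<1$, then $\Gamma_j\sim\frac2\pi\kappa_j\Sigma(\tau)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{propLambda}
We have $\Lambda_j\lesssim k$ for all $j$, and $\Lambda_j\lesssim k^{2-\alpha}$ for $j\le\nu N$.
\end{prop}

Let us finish the proof of Theorem \ref{main}. The functions $\Sigma$ and $v_*\mapsto\int_0^\infty\sqrt v\,I(v-v_*)dv$, $v_*\ge0$, are positive and continuous, by \eqref{decay} and dominated convergence. So for points 1--3 we may pass to a subsequence along which one of the two cases of Proposition \ref{propGamma} holds. In both cases $\Gamma_j\gtrsim k^{1/2}$, hence $\Lambda_j=o(\Gamma_j)$. By \eqref{basic} below,
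\[
\kappa_j\sim K\theta\,\frac jN,\qquad
\frac{A_j^2\kappa_j^2}{8\beta_j}\sim\frac{K\theta^2j^2/N^2}{4d\sqrt{1-\theta^2j^2/N^2}} .
\]
Multiplying by the equivalents of $\Gamma_j$ gives points 1--3.

The two propositions also give $C_j\lesssim A_j^2k^2$ for every $j$, and $C_j\gtrsim k^2$ for $\nu N\le j<N$. Since $A_j^2\asymp\min(1,(\beta_j^2-k^2)^{1/2})$ by \eqref{guided}, point 4 and $\max_jC_j\asymp k^2$ follow. \fin

\section*{Conclusion}

The decay law for the mean mode amplitudes follows from a first-moment computation, once the nonlocal part of the coupling is recognized as a derivative. The surface and the bottom contribute to the coupling between propagating modes through the sum of their spectra, at every frequency. Radiation is negligible for $j\le\nu N$. For the higher modes its contribution to the rate is $O(k^2)$, the order already produced by the coupling between propagating modes.

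\section{Appendix}

\subsection{Modes of the Unperturbed Waveguide}\label{spectral}

We recall the classical spectral decomposition of the Pekeris operator \cite{wilcox}. Put $\ga_j=\beta_j^2$ for a propagating mode and $\ga_r=r$ in the continuous spectrum, and let
\[
\kappa_r=\sqrt{K^2-\ga_r},\qquad \zeta_r=|\ga_r-k^2|^{1/2}.
\]
The mode $\phi_r$ is the $\mathcal C^1$ solution of $\phi_r''+k^2n^2\phi_r=\ga_r\phi_r$ that equals $A_r\sin(\kappa_rv)$ on $[0,d]$, with $A_r>0$. The propagating modes decay like $e^{-\zeta_jv}$ and are determined by
\begin{equation}\label{guided}
\kappa_jd+\arcsin(\kappa_j/\mu)=j\pi,\qquad 0<\kappa_j<\mu,\qquad A_j^2=\frac2{d+1/\zeta_j}.
\end{equation}
Thus $N=\mu d/\pi+O(1)$. For $\ga<k^2$,
\[
A_\ga^2=\frac{\zeta_\ga}{\pi\big(\zeta_\ga^2\sin^2\kappa_\ga d+\kappa_\ga^2\cos^2\kappa_\ga d\big)} .
\]
With these normalizations, Parseval's identity $\int|\langle f,\phi_r\rangle|^2dr=\|f\|^2_{L^2(0,\infty)}$ holds, the integral being taken over the whole spectrum.

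We record some consequences. Since $\kappa_\ga\ge\zeta_\ga$,
\begin{equation}\label{mass}
A_\ga^2\le\frac1{\pi\sqrt{k^2-\ga}},\qquad\text{so that}\qquad\int_0^{k^2}A_\ga^2\,\frac{d\ga}{\sqrt\ga}\le1 .
\end{equation}
Set $\kappa_0=0$ and $\Delta_l=\kappa_l-\kappa_{l-1}$ for $1\le l\le N$. By \eqref{guided}, $\pi/2\le d\Delta_l\le\pi$, and $d\Delta_l\to\pi$ as $k\to\infty$ if $\kappa_l/\mu$ stays away from $1$. For $l<N$ we have $\zeta_l^2=\mu^2-\kappa_l^2\ge\mu\Delta_N\to\infty$. Together with $0\le\arcsin y\le\pi y/2$, this gives, uniformly in $l$,
\begin{equation}\label{basic}
\kappa_l\sim\frac{l\pi}d\sim\frac{\mu l}N\quad(l\le N),\qquad A_l^2\to\frac2d\quad(l<N).
\end{equation}

\subsection{Proof of Proposition \ref{expansion}}\label{pexpansion}

\paragraph{Uniform bounds.}
Every mode satisfies $\phi_r(0)=0$ and $|\phi_r'|\le A_r\kappa_r$. The propagating modes decay exponentially, and $A_\ga^2$ is integrable on $(-1/\xi,k^2)$ by \eqref{mass}. Hence $\|\rho(v)\|\lesssim v^2e^{-cv}$ for some $c>0$. By the equation for the modes, $\rho'$ is Lipschitz near $d$. Since
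\[
v^2|\partial_vP_v(w)|\le\frac{v^2}{w^2+v^2}\le\frac{1+v^2}{1+w^2},
\]
both $\|\cK(w)\|$ and $\|Q(w)\|$ are $O((1+w^2)^{-1})$.

The Hilbert transform is bounded on $L^8(\R)$ by M.~Riesz's theorem. Thus $\one_\cS V_s$ and $g$ are $O(\e^{-1/8})$ in $L^8$. The boundedness of $V_s$ and H\"older's inequality give, respectively, at the point $u+iv$,
\begin{equation}\label{Fbounds}
|\im F_1|+v|F_1'|+v^2|F_1''|\lesssim1,\qquad
|F_1|+|F_2|+v|F_2'|+v^2|F_2''|\lesssim(\e v)^{-1/8}.
\end{equation}
For $v\ge d/2$ it follows that $|F|\lesssim\e^{3/8}$ and $|\im F|+|F'|+|F''|\lesssim\se$. Therefore $\delta=d^\e(u)-d$ is $O(\se)$. For $u\in\cS$,
\begin{equation}\label{split}
C^\e=\int_0^\infty\big(2\re F'+|F'|^2\big)n^2\rho\,dv+(n_1^2-1)\int_d^{d+\delta}J\rho\,dv .
\end{equation}
The factor $v^2$ in the bound on $\rho$ makes the singularities in \eqref{Fbounds} integrable here. So $\|C^\e\|\lesssim\se$, which gives $\|G^\e\|\lesssim\e$ and $\|H^\e\|\lesssim\se$.

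\paragraph{Taylor expansion.}
Let $\ell(u)$ be the distance from $u\in\cS$ to the ends of $\cS$, and suppose that $\ell(u)\ge1$. Then $z(u,v)\in\cS$ for $v\ge d/2$, and by continuity
\[
\delta=\se\,V_b\big(u+\re F(u+id+i\delta)\big)-\im F(u+id+i\delta).
\]
In what follows, $F_1$ and $F_2$ are evaluated at $u+id$ unless they are integrated in $v$. By \eqref{Fbounds},
\[
F(u+id+i\delta)=\se F_1+\e F_2+i\delta\se F_1'+O(\e^{11/8}).
\]
We expand $V_b$ to first order, with an error $O(\se\,|F|^2)=O(\e^{5/4})$ in $\delta$. This gives first $\delta=\se\,\delta_1+O(\e^{7/8})$, where $\delta_1=V_b-\im F_1$, and then
\[
\delta=\se\,\delta_1+\e\big(V_b'\re F_1-\im F_2-\delta_1\re F_1'\big)+O(\e^{5/4}).
\]
Similarly,
\[
\int_d^{d+\delta}J\rho\,dv=\delta\big(1+2\se\re F_1'\big)\rho(d)+\tfrac12\delta^2\rho'(d)+O(\e^{11/8}).
\]
In the first integral of \eqref{split}, replacing $|F'|^2$ by $\e|F_1'|^2$ also costs $O(\e^{11/8})$. For real $f$ we have $\im\mathcal C[f]=P_v*f$ and $\re\mathcal C[f]'=\partial_vP_v*f$. Collecting terms, we find $C^\e=\se\,C^{(1)}+\e\,C^{(2)}+O(\e^{5/4})$, with the real symmetric kernels
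\begin{align*}
C^{(1)}&=\cK*(\one_\cS V_s)+(n_1^2-1)V_b\,\rho(d),\\
C^{(2)}&=\cK*g+\int_0^\infty|F_1'|^2n^2\rho\,dv
+(n_1^2-1)\Big[\big(V_b'\re F_1+\delta_1\re F_1'\big)\rho(d)+\tfrac12\delta_1^2\rho'(d)\Big].
\end{align*}

\paragraph{Removing the cutoff.}
For a deterministic function $f$ with values in a Hilbert space, Young's inequality gives
\begin{equation}\label{L2}
\Big\|\int f(t)V_s(t)\,dt\Big\|_2^2\le\|R_s\|_{L^1}\int\|f(t)\|^2dt .
\end{equation}
So the integrals defining $F_1$ and $\cU[\one_\cS V_s]$ still converge at infinity, in mean square, when $\one_\cS$ is replaced by $1$. The principal value causes no difficulty because $V_s$ is Lipschitz. This replacement turns $C^{(1)},C^{(2)}$ into stationary real symmetric kernels $\bar C^{(1)},\bar C^{(2)}$, and $\bar C^{(1)}$ is bounded. Its effects are as follows.
\begin{itemize}
\item $C^{(1)}$, $\delta_1$ and $F_1'(u+iv)$ change by $O(1/\ell(u))$, uniformly in $v$, since their kernels are $O(|t-u|^{-2})$. Both $\delta_1$ and $vF_1'$ remain bounded.
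\item By \eqref{L2}, $\re F_1(u+id)$ changes by $O(\ell(u)^{-1/2})$ in the norm $\|\cdot\|_2$.
\item In the same norm, $g(t)$ changes by $O(\ell(t)^{-1/2})$ for $t\in\cS$, and by $O(1)$ for $t\notin\cS$.
\end{itemize}
Integrate over $\{\ell\ge1\}$, using Fubini's theorem for $\cK*g$. The integral of $\|C^{(1)}-\bar C^{(1)}\|_2$ is $O(|\log\e|)$, and that of $\|C^{(2)}-\bar C^{(2)}\|_2$ is $O(\e^{-1/2})$. On $\{\ell<1\}$, which has length $2$, we simply use $\|C^\e\|\lesssim\se$. Altogether,
\begin{equation}\label{Cerr}
\int_\cS\big\|C^\e-\se\,\bar C^{(1)}-\e\,\bar C^{(2)}\big\|_2\,du\lesssim\e^{1/4}.
\end{equation}

\paragraph{Evanescent modes.}
Define the stationary process $\bar G$ by \eqref{G}, with $\bar C^{(1)}$ in place of $C^\e$. The function $f(u)=\|C^\e(u)-\se\,\bar C^{(1)}(u)\|_2$ is $O(\se)$ on $\R$, and $\int_\cS f\lesssim1$ by \eqref{Cerr}. By bilinearity,
\[
\int_\cS\|G^\e-\e\bar G\|_2\,du\lesssim\se\int_\R e^{-\sqrt\xi|w|}\int_\cS\big(f(u)+f(u+w)\big)\,du\,dw\lesssim\se .
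\]
Since $\cK$ is even, $H_1=W[\bar C^{(1)}]$. The expansion therefore holds with $H_2=W[\bar C^{(2)}]+\bar G$. Finally, $\E[\bar C^{(1)}_{j\ga}(0)\bar C^{(1)}_{\ga j}(w)]$ is the autocovariance of a real stationary process, so it is real and even in $w$. Hence $\E[\bar G_{jj}]$ is real, and so is $\E[H_{2,jj}]$. \fin

\subsection{Proof of Proposition \ref{identity}}\label{pidentity}

Let $r,p$ be propagating or radiating modes, at least one of them propagating, ordered so that $q=\beta_r-\beta_p\ge0$. The equation for the modes gives
\[
\frac d{dv}\Big[e^{-qv}(\phi_r'+\beta_r\phi_r)(\phi_p'-\beta_p\phi_p)\Big]
=-k^2n^2\Big[\big(e^{-qv}\rho_{rp}\big)'+2q\,e^{-qv}\rho_{rp}\Big].
\]
Integrating over $(0,\infty)$, we obtain
\[
\phi_r'(0)\phi_p'(0)=k^2\Big[(n_1^2-1)e^{-qd}\rho_{rp}(d)+2q\int_0^\infty e^{-qv}n^2\rho_{rp}\,dv\Big].
\]
Since $\int P_v(w)e^{\pm iqw}dw=e^{-qv}$, the right side equals $-k^2\int\cK_{rp}(w)e^{\pm iqw}dw$. This is the formula for $M_s$. The formula for $M_b$ follows from $\mu^2=k^2(n_1^2-1)$. The last claim follows from \eqref{guided}, which gives $|\sin\kappa_jd|=\kappa_j/\mu$. \fin

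\subsection{Proof of Lemma \ref{avg}}\label{pavg}

For almost every $(r,p)$, the entry $Z_{rp}$ is a square integrable stationary process. Its covariance tends to $0$ at infinity. To see this, approximate $Z_{rp}(0)$ in mean square by a bounded function of the paths on a bounded interval, and apply \eqref{mix}. Consequently, in mean square,
\[
\frac1T\int_0^Te^{i(\beta_p-\beta_r)u}Z_{rp}(u)\,du\ \longrightarrow\ \one_{\{\beta_r=\beta_p\}}\E[Z_{rp}(0)]\qquad(T\to\infty).
\]
Up to a null set, $\beta_r=\beta_p$ only when $r=p$ is propagating. Dominated convergence in $(r,p)$ gives
\[
\eta(T):=\Big\|\frac1T\int_0^T\wt Z(u)\,du-\langle Z\rangle\Big\|_2\longrightarrow0 .
\]
This norm is the same on every interval of length $T$, by stationarity and because conjugation by $e^{iBt}$ is an isometry that fixes $\langle Z\rangle$.

Cut $[0,t]$ into intervals of length $T$ and one shorter interval. On each full interval, freeze $P^\e$ and $y^\e$ at the left end. The expectation in the lemma is then $O(\eta(T)+\se\,T+\e T)$, uniformly in $t$. Let $\e\to0$ and then $T\to\infty$. \fin

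\subsection{Proof of Proposition \ref{local}}\label{plocal}

Since $W[C^\e]$ is self-adjoint, $(\|a\|^2)'\le2\|G^\e\|\|a\|^2\lesssim\e\|a\|^2$. Thus $\|a\|\lesssim1$ and $\|a'\|\lesssim\se$ on $\cS$.

Define $\chi$ by
\[
\wt\chi(u)=\int_\R\Big[\int_{-\infty}^ue^{-iBy}Q(t-y)e^{iBy}dy-\one_{\{t<u\}}\,e^{-iBt}M_se^{iBt}\Big]V_s(t)\,dt .
\]
By \eqref{Ms}, the inner integral taken over all of $\R$ equals $e^{-iBt}M_se^{iBt}$. So the bracket is, up to sign, a tail of that integral. It has the form $e^{-iBu}X(t-u)e^{iBu}$, where $X(w)$ is self-adjoint and $\|X(w)\|\lesssim(1+|w|)^{-1}$. By \eqref{L2}, $\chi$ is a well-defined self-adjoint stationary process. Its increments are absolutely convergent integrals, and Fubini's theorem shows that $\wt\chi$ has a version with
\begin{equation}\label{cob}
\wt\chi\,'=\wt H_1-\wt H_0 .
\end{equation}

Set
\[
Z=iH_2+\chi H_1-H_0\chi,\qquad D=\langle Z\rangle .
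\]
The process $Z$ is stationary because $H_0$ and $H_1$ are bounded. The tilde does not affect the entries $jj$. Since $\E[H_{2,jj}]$ is real, \eqref{cob} and stationarity give
\[
2\re D_{jj}=\E\big[(\wt\chi\,\wt\chi\,'+\wt\chi\,'\,\wt\chi)_{jj}\big]=\frac d{du}\,\E\big[(\chi^2)_{jj}(u)\big]=0 .
\]
Hence the propagator $U(u)$ of \eqref{eqb} is unitary. It is Lipschitz with constant $O(\se)$.

Now differentiate, using \eqref{eq}, \eqref{eqb}, \eqref{cob} and Proposition \ref{expansion}. The terms of order $\se$ cancel, and we are left with
\[
\frac d{du}\Big[U^*\big(1-i\se\,\wt\chi\big)a\Big]=\e\,U^*\big(\wt Z-D\big)a+U^*\wt Ya,
\]
where
\[
Y=iE^\e+\se\,\chi\,(E^\e+\e H_2)+i\e^{3/2}D\chi .
\]
Integrate over $\cS$. The first term on the right tends to $0$ in mean by Lemma \ref{avg}. So does the second, since $\int_\cS\E\|Y\|\,du\lesssim\e^{1/4}$ by the Cauchy--Schwarz inequality. The boundary terms containing $\chi$ are $O(\se)$ in mean. Therefore $\E\|U^*(L/\e)a(L/\e)-a_0\|\to0$. This is the claim, because $U$ is unitary and $b=Ua_0$. \fin

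\subsection{Proof of Proposition \ref{meanb}}\label{pmeanb}

We have $\|b\|=\|a_0\|$ and $\|b'\|\lesssim\se$. Let $m=\E b$. Since $H_0$ is centered,
\[
\E[\wt H_0(t)b(t)]=\int_0^t\E[\wt H_0(t)b'(u)]\,du .
\]
Integrating \eqref{eqb} therefore gives
\[
m(t)=a_0+\e D\int_0^tm+\int_0^\infty T_w(t)\,dw,\qquad
T_w(t)=i\se\int_0^{(t-w)_+}\E\big[\wt H_0(u+w)b'(u)\big]du .
\]
The vector $b'(u)$ depends only on the paths over $[0,u]$. Applying \eqref{mix} to the real part of its scalar product with any unit vector, we get $\|\E[V_\sigma(u+w)b'(u)]\|\lesssim\se\,\varphi(w)$. Hence $\|T_w(t)\|\lesssim\varphi(w)$ for $t\le L/\e$.

Fix $w$, and let $Z_w(u)=e^{-iBw}H_0(u+w)e^{iBw}H_0(u)$. This process is stationary, and $\wt Z_w(u)=\wt H_0(u+w)\wt H_0(u)$. By \eqref{eqb} and Lemma \ref{avg}, uniformly in $t\le L/\e$,
\[
T_w(t)=-\e\int_0^t\E[\wt Z_wb]\,du+o(1)=-\e\langle Z_w\rangle\int_0^tm+o(1).
\]
Since $V_s$ and $V_b$ are independent,
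\[
\langle Z_w\rangle_{jj}=\sum_\sigma R_\sigma(w)\int M_{\sigma,jr}^2\,e^{i(\beta_r-\beta_j)w}dr .
\]
This is $O(\varphi(w))$, and its integral over $w>0$ is $\lambda_j$. Dominated convergence in $w$ now gives
\[
m_j(t)=a_{0,j}+\e(D_{jj}-\lambda_j)\int_0^tm_j+o(1),
\]
uniformly in $t\le L/\e$. Gronwall's lemma completes the proof. \fin

\subsection{Proof of Proposition \ref{propGamma}}\label{pGamma}

Put $\beta_0=K$, $v_l=K-\beta_l$ and $h_l=v_l-v_{l-1}$. Then
\[
\kappa_l^2=v_l(2K-v_l)\asymp kv_l,\qquad
h_l=\Delta_l\,\frac{\kappa_l+\kappa_{l-1}}{\beta_l+\beta_{l-1}}\lesssim\frac{\kappa_l}k\lesssim1 .
\]
The weights in \eqref{Gamma} can be written as
\[
\frac{A_l^2\kappa_l^2}{\beta_l}=\frac2\pi\,\psi_l\kappa_lh_l,\qquad
\psi_l=\frac{\pi A_l^2}{2\Delta_l}\cdot\frac{\kappa_l}{\kappa_l+\kappa_{l-1}}\cdot\frac{\beta_l+\beta_{l-1}}{\beta_l}.
\]
By Section \ref{spectral}, $\psi_l$ is bounded, and $\psi_l\to1$ if $l\to\infty$ while $l/N$ stays away from $1$. Define $l=l(x)$ by $v_{l-1}<v_j+x\le v_l$. Then, exactly,
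\begin{equation}\label{step}
\Gamma_j=\frac2\pi\int_{-v_j}^{v_N-v_j}\psi_l\,\kappa_l\,I(v_l-v_j)\,dx .
\end{equation}
Since $|v_l-v_j-x|\le h_l\lesssim1$, the integrand is at most a constant times
\[
\sqrt{k(1+v_j)}\;(1+|x|)^{1/2-\alpha},
\]
which is integrable in $x$. This proves $\Gamma_j\lesssim k$, and it justifies dominated convergence in the two cases below. In both cases $v_N-v_j\to\infty$, by \eqref{basic}.

In case 1, \eqref{basic} gives $v_j=\kappa_j^2/(K+\beta_j)\to v_*$. Fix $x>-v_*$. Then $\kappa_l\lesssim\sqrt k$, so $h_l\to0$ and $v_l\to v_*+x$. It follows that $\kappa_l\sim\sqrt{2K(v_*+x)}$ and $\psi_l\to1$. Divide \eqref{step} by $\sqrt K$ and pass to the limit.

In case 2, $v_j\to\infty$ and $\sqrt{k(1+v_j)}\asymp\kappa_j$. Uniformly for $x$ in bounded sets, $\kappa_l/\kappa_j\to1$, $\psi_l\to1$ and $h_l\to h=h(\tau)$. If $\tau=0$, then $v_l-v_j\to x$. If $\tau>0$, then $v_l-v_j\to h\lceil x/h\rceil$ for $x\notin h\mathbb Z$. In either case \eqref{step} gives $\Gamma_j/\kappa_j\to\frac2\pi\Sigma(\tau)$.

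Finally, if $\nu N\le j<N$, the term $l=j$ of \eqref{Gamma} alone is $\gtrsim kI(0)$, by \eqref{basic}. \fin

\subsection{Proof of Proposition \ref{propLambda}}\label{pLambda}

Since $\kappa_\ga\le K$ and $\mu\le K$,
\begin{equation}\label{Lbound}
\Lambda_j\lesssim k^2\int_0^{k^2}A_\ga^2\,(1+\beta_j-\sqrt\ga)^{-\alpha}\,\frac{d\ga}{\sqrt\ga}.
\end{equation}
By \eqref{mass}, any range of $\ga$ on which $\beta_j-\sqrt\ga\gtrsim k$ contributes $O(k^{2-\alpha})$. If $j\le\nu N$, this covers the whole integral, because $\beta_j-k=(\mu^2-\kappa_j^2)/(\beta_j+k)\gtrsim k$. For arbitrary $j$, it covers $\ga\le k^2/4$.

For the remaining range we bound the mass of $A_\ga^2\,d\ga$ by Parseval's identity. Take $k$ so large that $\mu d\ge2$. Let $\kappa\ge\mu$ and $f(v)=\sin(\kappa v)\one_{(0,d)}(v)$. If $\kappa<\kappa_\ga\le\kappa+1/d$, then
\[
\langle f,\phi_\ga\rangle=\frac{A_\ga d}2\left[\frac{\sin((\kappa_\ga-\kappa)d)}{(\kappa_\ga-\kappa)d}-\frac{\sin((\kappa_\ga+\kappa)d)}{(\kappa_\ga+\kappa)d}\right]
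\ge\frac{A_\ga d}2\Big[\sin1-\frac14\Big]\ge\frac{A_\ga d}4 .
\]
Since $\|f\|_{L^2}^2\le d$, we obtain
\[
\int_{\{\kappa<\kappa_\ga\le\kappa+1/d\}}A_\ga^2\,d\ga\le\frac{16}d .
\]
Apply this with $\kappa=\mu+m/d$, $m=0,1,\dots$. On the $m$th of these intervals,
\[
\beta_j-\sqrt\ga\ \ge\ k-\sqrt\ga=\frac{\kappa_\ga^2-\mu^2}{k+\sqrt\ga}\ \ge\ \frac{n_1\theta\,m}d .
\]
So the range $\ga>k^2/4$ contributes at most a constant times $k\sum_{m\ge0}(1+m)^{-\alpha}$ to \eqref{Lbound}. Hence $\Lambda_j\lesssim k$. \fin

\end{document}
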